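\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[numbers]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rek}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\newcommand{\x}{\bm x}
\newcommand{\y}{\bm y}
\newcommand{\z}{\bm z}
\newcommand{\bu}{\bm u}
\newcommand{\bv}{\bm v}
\newcommand{\bI}{\bm I}
\newcommand{\bS}{\bm\Sigma}
\newcommand{\hS}{\hat{\bm\Sigma}}
\newcommand{\one}{\bm 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Sparse Covariance Estimation with Heavy Tails and Outliers:\\
Minimax Rates without Elliptical Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
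\maketitle

\begin{abstract}
We study the estimation, in spectral norm, of a $p\times p$ covariance matrix with at most $s$ nonzero entries per row. We assume only that the one-dimensional marginals have $\alpha>2$ moments, and an adversary may replace a fraction $\eps$ of the $n$ samples. We determine the minimax rate for all $n$, $\eps$ and $\alpha$, provided that $s$ exceeds a constant and is at most $p^{1/2-\zeta}$ for some $\zeta>0$. With four moments and $p\ge n$ the rate is $s\sqrt{\log p/n}+\sqrt{s\eps}$, until it saturates at a constant. The factor $\sqrt s$ in the second term is a new obstruction. It is already present for sub-Gaussian data, but not for elliptical data. Nor is it present in Huber's model, for which we show that the rate is $s\sqrt{\log p/n}+\sqrt\eps$. We also give a polynomial-time estimator that assumes four moments and nothing else. For $p\ge n$ it attains the adversarial minimax rate outside one window of values of $\eps$, and inside that window it loses a factor of at most $s^{1/6}$.
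\end{abstract}

\section{Introduction}

Many methods of multivariate analysis start from an estimate of a $p\times p$ covariance matrix $\bS$. If $p$ is comparable to the sample size $n$, or larger, such an estimate can be accurate in spectral norm only when $\bS$ has some structure. A standard assumption is that each row of $\bS$ has at most $s$ nonzero entries. For sub-Gaussian data, thresholding the sample covariance then has error of order $s\sqrt{\log p/n}$ \citep{BL,EK}, and this order is optimal \citep{CZ}.

Heavy tails and outliers both invalidate this guarantee. Goes, Lerman and Nadler \citep{GLN} treated heavy tails under elliptical symmetry. They showed that for $p/n\to\gamma$, thresholding Tyler's M-estimator \citep{Tyler} recovers a sparse shape matrix at the sub-Gaussian rate. They closed by asking for an efficient estimator that also withstands a small fraction of arbitrary outliers. Elliptical symmetry is itself a strong hypothesis, since it forces rare large observations to have the same shape as typical ones.

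Here we drop the symmetry and admit outliers. We assume that every one-dimensional marginal has a bounded moment of order $\alpha>2$, and that a fraction $\eps$ of the samples is corrupted. Two such distributions within total variation distance $\eps$ have covariance matrices within $\eps^{1-2/\alpha}$ of each other. One would therefore expect the minimax error to be the error for clean data plus $\eps^{1-2/\alpha}$, as it is for unstructured covariance matrices. For sparse matrices this expectation turns out to be wrong by a factor of $\sqrt s$.

Our results are stated in Section~\ref{sec:main}. Theorems~\ref{thm:upper} and~\ref{thm:lower} show that when an adversary replaces $\eps n$ samples, the minimax rate is
\begin{equation}\label{eq:intro}
\min\Big\{\sqrt s\,\rho\Big(\frac{s\log p}{n}\Big),\ \rho\Big(\frac pn\Big),\ 1\Big\},
\qquad \rho(\omega)=\sqrt\omega+(\omega+\eps)^{1-2/\alpha}.
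\end{equation}
Thus one cannot do better than to estimate each row separately, or to ignore sparsity altogether. For $\alpha<4$ the rate appears to be new even when $\eps=0$. Theorem~\ref{thm:huber} shows that for $\alpha\le4$ the factor $\sqrt s$ on the contamination term disappears in Huber's model. Theorem~\ref{thm:eff} gives a polynomial-time estimator for $\alpha=4$. Proposition~\ref{prop:ell} shows, for comparison, that elliptical symmetry also removes the factor. For $\alpha=4$ and $p\ge n$, with $\lambda=\log p/n$ and all rates capped at one, the picture is as follows.
\begin{center}
\begin{tabular}{lll}
inliers & outliers & minimax rate\\ \hline
four moments & none & $s\sqrt\lambda$\\
four moments & Huber & $s\sqrt\lambda+\sqrt\eps$\\
four moments & adversarial & $s\sqrt\lambda+\sqrt{s\eps}$\\
elliptical (shape matrix) & adversarial & at most $s\sqrt\lambda+\eps\log(1/\eps)$
\end{tabular}
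\end{center}

The main work is the lower bound, proved in Section~\ref{sec:lower}. It rests on the spectral gap of an expander graph. The adjacency matrix of an expander of degree $s$ is the sum of a dense rank-one matrix of norm $s$ and a remainder of norm $O(\sqrt s)$. So a sparse perturbation of $\bS$ of norm $\delta$ can be split into a dense spike of norm $\delta$ and a remainder of norm $O(\delta/\sqrt s)$. We let the typical observations carry the spike, and a rare component of the distribution carry the remainder. The adversary erases the rare component. What remains is a dense spike, which cannot be located when $p$ is large. The hardest case is that of no adversary, where the rare component stays in the sample and has to be hidden by the randomness of the graph.

Several earlier works are close to ours. Avella-Medina et al.\ \citep{ABFL} threshold robust estimates of the individual entries. They obtain the sub-Gaussian rate when the coordinates have four moments, and slower rates when they have fewer. Entrywise methods have also been analyzed under contamination \citep{LT}. In our setting they guarantee a contamination term $s\eps^{1-2/\alpha}$, which exceeds the optimal one by $\sqrt s$. Chen, Gao and Ren \citep{CGR18} found minimax rates in Huber's model for Gaussian and elliptical data, with correlations confined to one $s\times s$ block. Balakrishnan et al.\ \citep{BDLS} gave an efficient algorithm for Gaussian data when the total number of nonzero correlations is small. Ozminkowski, Jiang and Neykov \citep{OJN} study adversarial corruption under general constraints on the covariance, with $\ell_q$ balls among their examples. For unstructured matrices, optimal bounds under moment conditions appear in \citep{AZ,OR}, and efficient algorithms for elliptical data in \citep{Nov}. To our knowledge, the spectral norm rate over row-sparse matrices under moment conditions and contamination has not been determined before.

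We borrow several techniques. The row-by-row testing argument in the lower bound follows Cai and Zhou \citep{CZ}, and the spectral estimate for sparse random graphs is due to Le, Levina and Vershynin \citep{LLV}. Our estimators combine standard tools: one-dimensional robust estimates along sparse directions \citep{PBR}, $\ell_1$ minimization row by row \citep{CLL}, selection by a tournament \citep{Yat}, and reweighting under a second moment constraint \citep{SCV,BDLS,DKLP}. Open questions are collected in Section~\ref{sec:disc}.

\section{Problem Setting}\label{sec:setting}

\paragraph{Notation}
For $\bv\in\R^p$, $\|\bv\|$ is the Euclidean norm and $\|\bv\|_{(k)}$ is the sum of the $k$ largest numbers among $|v_1|,\dots,|v_p|$. Let $\mathcal U_k$ be the set of vectors in $\{-1,0,1\}^p$ with exactly $k$ nonzero entries, so that $\|\bv\|_{(k)}=\max_{\bu\in\mathcal U_k}\ip{\bu}{\bv}$. For a matrix, $\|\bm A\|$, $\|\bm A\|_F$, $\|\bm A\|_{\max}$ and $\|\bm A\|_\infty$ are the spectral norm, the Frobenius norm, the largest absolute entry and the largest absolute row sum. Recall that $\|\bm A\|^2\le\|\bm A\|_\infty\|\bm A^T\|_\infty$. We write $[a]_T=\max\{-T,\min\{a,T\}\}$ and apply this clipping to vectors coordinatewise. Throughout, $p\ge2$ and $\lambda=\log p/n$. The letters $C$ and $c$ denote positive constants, which are absolute unless stated otherwise.

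\paragraph{Moment Classes}
For $2<\alpha<\infty$, let $\cP_\alpha$ be the set of laws of centered random vectors $\x\in\R^p$ with
\[
\E|\ip{\bv}{\x}|^\alpha\le1\quad\text{for all unit vectors }\bv,
\]
and put $\nu=1-2/\alpha$. Let $\cP_\infty$ be the set of laws with $\E e^{\ip{\bv}{\x}}\le e^{\|\bv\|^2/2}$ for all $\bv$, and put $\nu=1$ in this case. Every law in these classes has a covariance matrix $\bS$ with $\|\bS\|\le1$. We denote its rows by $\bm\sigma_1,\dots,\bm\sigma_p$. An unknown mean can be removed by differencing pairs of samples, which changes only constants.

\paragraph{Sparsity of the Covariance Matrix}
Let $\cP_\alpha(s)$ consist of the laws in $\cP_\alpha$ for which each $\bm\sigma_i$ has at most $s$ nonzero entries. Approximate sparsity is measured by
\[
\tau_k(\bS)=\max_i\big(\|\bm\sigma_i\|_1-\|\bm\sigma_i\|_{(k)}\big),
\]
which vanishes on $\cP_\alpha(k)$.

\paragraph{Contamination}
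Let $0\le\eps\le1/2$. In the \emph{adversarial model}, $\x_1,\dots,\x_n$ are i.i.d.\ with law $P$. An adversary who knows $P$ and the sample replaces at most $\eps n$ of the points, and we observe the result $\z_1,\dots,\z_n$. In \emph{Huber's model}, $\z_1,\dots,\z_n$ are i.i.d.\ with law $(1-\eps)P+\eps Q$, where $Q$ is arbitrary.

\paragraph{Problem Statement}
Let $R_{\rm adv}(s)$ be the infimum of all $r$ for which some estimator satisfies
\[
\Pr\big(\|\hS-\bS\|>r\big)\le1/10
\]
for every $P\in\cP_\alpha(s)$ and every adversary. Define $R_{\rm Hub}(s)$ in the same way for Huber's model. We wish to determine these quantities up to constant factors, and to approach them in polynomial time. The estimators may use $\alpha$ and $\eps$.

\section{Robust Sparse Covariance Estimation}\label{sec:main}

With $\rho(\omega)=\sqrt\omega+(\omega+\eps)^\nu$ as in Eq.~\eqref{eq:intro}, define
\[
\Psi(s)=\min\{\sqrt s\,\rho(s\lambda),\ \rho(p/n),\ 1\},
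\]
and let $\Psi_0(s)$ be the same quantity with $\eps=0$.

\subsection{Row-Wise Estimators}\label{sec:est}

Our two row-wise estimators have a common form. For each $i$ we construct a closed convex set $\mathcal C_i\subset\R^p$ that is meant to contain $\bm\sigma_i$. We let $\hat{\bm\sigma}_i$ be a point of $\mathcal C_i$ of least $\ell_1$ norm, or $\bm0$ if $\mathcal C_i$ is empty. The output $\hS$ is a symmetric matrix that is closest in $\|\cdot\|_\infty$ to the matrix with rows $\hat{\bm\sigma}_i$. Neither estimator needs to know the sparsity.

\paragraph{The directional estimator}
For $1\le k\le p$ and $\bu\in\mathcal U_k$ put
\[
\hat m_{i,\bu}=\frac1n\sum_{t=1}^n\Big[\frac{z_{ti}\ip{\bu}{\z_t}}{\sqrt k}\Big]_{T_k},
\qquad T_k=(10k\lambda+\eps)^{-2/\alpha},
\]
and let
\begin{equation}\label{eq:C1}
\mathcal C_i=\Big\{\bv:\ \big|\ip{\bu}{\bv}-\sqrt k\,\hat m_{i,\bu}\big|\le6\sqrt k\,\rho(10k\lambda)\ \text{ for all $k$ and all }\bu\in\mathcal U_k\Big\}.
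\end{equation}
This set is defined by exponentially many constraints.

\paragraph{The reweighted estimator}
This estimator is designed for $\alpha=4$. Let $\bar\eps=\max\{\eps,\lambda\}$. For each pair $(i,k)$ put
\[
T=\lambda^{-1/4},\qquad a=(k\bar\eps)^{-1/6}\lambda^{-1/12},\qquad \eta=23a^2\sqrt\lambda,
\qquad \tilde\y_t=[z_{ti}]_a\,[\z_t]_T .
\]
Find weights $w_t\in[0,1]$ and a symmetric matrix $\bm E$ such that
\begin{equation}\label{eq:sdp}
\sum_tw_t\ge(1-\eps)n,\qquad \|\bm E\|_{\max}\le\eta,\qquad
\frac1n\sum_tw_t\,\tilde\y_t\tilde\y_t^T\preceq\bI+\bm E .
\end{equation}
Let $\tilde{\bm\sigma}_{i,k}=\frac1n\sum_tw_t\tilde\y_t$, or $\bm0$ if Eq.~\eqref{eq:sdp} has no solution. Finally, let
\begin{equation}\label{eq:C2}
\mathcal C_i=\big\{\bv:\ \|\bv-\tilde{\bm\sigma}_{i,k}\|_{(k)}\le r_k\text{ for all }k\big\},\qquad
r_k=22k\sqrt\lambda+3\sqrt{k\eps}+16k^{5/6}\bar\eps^{1/3}\lambda^{1/6}.
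\end{equation}
The computation consists of $p^2$ semidefinite programs and $p+1$ linear programs, all of polynomial size. Relaxing Eq.~\eqref{eq:sdp} by replacing $\eps$, $\eta$ and $\bI$ with $2\bar\eps$, $2\eta$ and $2\bI$ affects only the constants in $r_k$, so approximate solutions suffice.

\subsection{Minimax Rates}

\begin{thm}\label{thm:upper}
Let $2<\alpha<\infty$ and $P\in\cP_\alpha$, and consider the adversarial model.
\begin{enumerate}
\item[(a)] With probability at least $1-p^{-5}$, the directional estimator satisfies
\[
\|\hS-\bS\|\le C\min_{1\le k\le p}\big\{\sqrt k\,\rho(k\lambda)+\tau_k(\bS)\big\}.
\]
\item[(b)] For each $k$ there is an estimator whose error is at most $C(\Psi(k)+\tau_k(\bS))$ with probability at least $1-p^{-5}$. In particular, $R_{\rm adv}(s)\le C\Psi(s)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:lower}
Let $2<\alpha\le\infty$ and $0<\zeta<1/2$. There are $s_0=s_0(\zeta)$ and $c=c(\alpha,\zeta)>0$ such that, for all $n$, all $\eps$ and all $s_0\le s\le p^{1/2-\zeta}$,
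\[
R_{\rm adv}(s)\ge c\,\Psi(s).
\]
The bound remains true if $P$ is known to be a mixture of three centered Gaussians, and $\bS$ is known to have a given constant diagonal, condition number at most $2$, and off-diagonal entries at most $\Psi(s)/s$ in absolute value.
\end{thm}

\begin{thm}\label{thm:huber}
Let $2<\alpha\le4$. Then $R_{\rm Hub}(s)\le C(\Psi_0(s)+\eps^\nu)$. Under the conditions of Theorem~\ref{thm:lower}, also $R_{\rm Hub}(s)\ge c(\alpha,\zeta)\,(\Psi_0(s)+\eps^\nu)$.
\end{thm}

These theorems are proved in Sections~\ref{sec:upper}, \ref{sec:lower} and~\ref{sec:huber}. We comment on three of their consequences.

\begin{rek}
Chen, Gao and Ren \citep{CGR16} showed that the risk in Huber's model is at least the larger of the clean risk and a modulus of continuity, which here is of order $\eps^\nu$. Theorem~\ref{thm:huber} says that this bound is attained, while Theorem~\ref{thm:lower} says that the same formula is false when points may be replaced. For example, take $\alpha=4$, $p\ge n$ and $\eps=1/s$, with $s\to\infty$, $s\le p^{1/2-\zeta}$ and $s^2\lambda\to0$. Then $R_{\rm Hub}(s)\to0$, whereas $R_{\rm adv}(s)$ stays bounded away from zero. A separation between adding and removing points is known for specially constructed problems of distribution learning \citep{BBKL}. Here it occurs in a standard estimation problem.
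\end{rek}

\begin{rek}
The obstruction does not come from heavy tails alone. For $\alpha=\infty$ and $p\ge n$, Theorem~\ref{thm:lower} gives $R_{\rm adv}(s)\ge c\min\{\sqrt s\,\eps,1\}$. Hence no estimator tolerates a fraction $s^{-1/2}$ of outliers with small error over all sub-Gaussian laws.
\end{rek}

\begin{rek}
For $\eps=0$, $\alpha<4$ and $p\ge n$, the rate is $s^{3/2-2/\alpha}\lambda^{1-2/\alpha}$, capped at one. Entrywise thresholding guarantees $s\lambda^{1-2/\alpha}$, although it needs moments only of the coordinates. Moments in all directions therefore improve the rate by a power of $s$.
\end{rek}

The results extend to the approximately sparse classes of \citep{BL,GLN}.

\begin{cor}\label{cor:q}
Let $2<\alpha<\infty$, $0<q<1$ and $s\ge2$. Consider the laws in $\cP_\alpha$ with $\max_i\sum_j|\sigma_{ij}|^q\le s$. Let $k_*$ be the largest integer $k\le p$ with $k^{1-q}\Psi(k)^q\le s$. If $k_*$ exceeds a constant depending on $q$ and $\zeta$, and $k_*\le p^{1/2-\zeta}$, then the adversarial minimax rate is $\Psi(k_*)$, up to factors depending on $\alpha$, $q$ and $\zeta$.
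\end{cor}

For $\alpha=4$ and $p\ge n$ this rate is $\min\{1,\ s\lambda^{(1-q)/2}+(s\eps^{1-q})^{1/(2-q)}\}$.

The next proposition shows what elliptical symmetry buys. Recall that $\x$ is centered elliptical with shape matrix $\bm S$ if $\x=u\,\bm S^{1/2}\bm\xi$, where $\bm\xi$ is uniform on the unit sphere, $u\ne0$ is independent of $\bm\xi$, and $\tr\bm S=p$. The proofs of Corollary~\ref{cor:q} and Proposition~\ref{prop:ell} are in the appendix.

\begin{prop}\label{prop:ell}
Let $p\ge n$ and $0<\eps\le1/2$. Suppose that $P$ is centered elliptical, that $\|\bm S\|\le K$, and that $\bm S$ has at most $s$ nonzero entries per row. In the adversarial model there is an estimator with
$\|\hat{\bm S}-\bm S\|\le C_K\big(s\sqrt\lambda+\eps\log(1/\eps)\big)$
with probability at least $9/10$.
\end{prop}

\subsection{Accuracy in Polynomial Time}

\begin{thm}\label{thm:eff}
Let $P\in\cP_4$, and consider the adversarial model. With probability at least $1-p^{-5}$, the reweighted estimator satisfies
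\[
\|\hS-\bS\|\le C\min_{1\le k\le p}\Big\{k\sqrt\lambda+\sqrt{k\eps}+k^{5/6}\eps^{1/3}\lambda^{1/6}+\tau_k(\bS)\Big\}.
\]
\end{thm}

\begin{rek}\label{rek:window}
Clipping the eigenvalues of $\hS$ to $[0,1]$ at most doubles the error and caps it at one. For $k=s$, the third term above equals $s^{1/6}(\sqrt{s\eps})^{2/3}(s\sqrt\lambda)^{1/3}$. It is dominated by the second term if $\eps\ge s^2\lambda$, and by the first if $\eps\le\sqrt s\,\lambda$. So for $p\ge n$, and $s$ as in Theorem~\ref{thm:lower}, the estimator is minimax optimal over $\cP_4(s)$ unless $\sqrt s\,\lambda<\eps<s^2\lambda$. It is always within a factor $O(s^{1/6})$ of optimal.
\end{rek}

\begin{rek}
Efficient robust covariance estimators usually require a sum-of-squares certificate for the fourth moment bound \citep{KSS}, and certification is believed to be hard in general \citep{HL}. Theorem~\ref{thm:eff} needs no such certificate. The $i$th row of $\bS$ is the mean of $x_i\x$, and the second moment of this vector is bounded by a matrix inequality that can be checked directly. By Theorem~\ref{thm:lower}, treating the rows separately loses nothing when $p\ge n$.
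\end{rek}

\section{Preliminaries}

We use Bernstein's inequality in the following form. If $\xi_1,\dots,\xi_n$ are i.i.d.\ with $|\xi_t|\le T$ and $\E\xi_t^2\le V$, then with probability at least $1-2e^{-n\omega}$,
\begin{equation}\label{eq:bern}
\Big|\frac1n\sum_t\xi_t-\E\xi_1\Big|\le\sqrt{2V\omega}+\tfrac43T\omega .
\end{equation}
The first two lemmas serve the upper bounds, and the other three serve the lower bound. Lemma~\ref{lem:LLV} is quoted, and the others are proved in the appendix.

\begin{lem}\label{lem:clip}
Let $\xi_1,\dots,\xi_n$ be i.i.d.\ with $\E|\xi_1|^{\alpha/2}\le1$, where $2<\alpha<\infty$. Let $\omega>0$, $\eps\ge0$ and $T=(\omega+\eps)^{-2/\alpha}$. With probability at least $1-2e^{-n\omega}$, every sequence $(\xi'_t)$ that differs from $(\xi_t)$ in at most $\eps n$ places satisfies
\[
\Big|\frac1n\sum_t[\xi'_t]_T-\E\xi_1\Big|\le6\rho(\omega).
\]
\end{lem}

\begin{lem}\label{lem:rows}
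Let $\hS$ be obtained from sets $\mathcal C_i$ as in Section~\ref{sec:est}. Suppose that, for every $i$, we have $\bm\sigma_i\in\mathcal C_i$ and $\|\bv-\bm\sigma_i\|_{(k)}\le2r_k$ for all $\bv\in\mathcal C_i$ and all $k$. Then
$\|\hS-\bS\|\le\min_k\{8r_k+4\tau_k(\bS)\}$.
\end{lem}

\begin{lem}[{\citep[Theorem 1.1]{LLV}}]\label{lem:LLV}
Let $\bm A$ be the adjacency matrix of a random graph on $m$ vertices with independent edges of probabilities $p_{ij}$, and let $d_0=m\max p_{ij}\ge1$. The following holds with probability at least $1-1/m$. Choose any set of at most $10m/d_0$ vertices, and reduce the weights of the edges incident to them in any way. If the resulting graph has adjacency matrix $\bm A'$ and maximal degree $d'$, then
$\|\bm A'-\E\bm A\|\le C(\sqrt{d_0}+\sqrt{d'})$.
\end{lem}

For a rectangular matrix $\bm B$ write
\[
\bm K(\bm B)=\begin{pmatrix}\bI&\bm B\\ \bm B^T&\bI\end{pmatrix}.
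\]

\begin{lem}\label{lem:gauss}
Let $\|\bm B\|\le1/2$ and $\bm\Omega=(\bI-\bm B^T\bm B)^{-1}$. For a vector $\bm b$ with $\|\bm b\|\le1/2$, let $\bm B_{\bm b}$ be $\bm B$ with the extra row $\bm b^T$. Let $L_{\bm b}$ be the likelihood ratio of $N(\bm0,\bm K(\bm B_{\bm b}))$ with respect to $N(\bm0,\bm K(\bm B_{\bm0}))$. Then, under the latter law,
\[
\E L_{\bm b}L_{\bm b'}=(1-\bm b^T\bm\Omega\bm b')^{-1},\qquad\text{and}\qquad|\bm b^T\bm\Omega\bm b'|\le1/3 .
\]
\end{lem}

\begin{lem}\label{lem:mgf}
If $\y$ has i.i.d.\ Bernoulli$(\mu)$ entries, then for every vector $\bm w$,
\[
\log\E\exp\ip{\bm w}{\y-\mu\one}\le\tfrac12\mu\|\bm w\|^2e^{\|\bm w\|_\infty}.
\]
\end{lem}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

For $\bu\in\mathcal U_k$, the variable $\xi=x_i\ip{\bu}{\x}/\sqrt k$ has mean $\ip{\bu}{\bm\sigma_i}/\sqrt k$. By the Cauchy--Schwarz inequality, $\E|\xi|^{\alpha/2}\le1$. Apply Lemma~\ref{lem:clip} with $\omega=10k\lambda$. Since $|\mathcal U_k|\le p^{2k}$, we have $\bm\sigma_i\in\mathcal C_i$ for all $i$, except on an event of probability at most
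\[
\sum_{k\ge1}p\cdot p^{2k}\cdot2p^{-10k}\le p^{-5}.
\]
By Eq.~\eqref{eq:C1}, any two points of $\mathcal C_i$ are within $12\sqrt k\,\rho(10k\lambda)$ of each other in $\|\cdot\|_{(k)}$. Part (a) now follows from Lemma~\ref{lem:rows} and the bound $\rho(10\omega)\le10\rho(\omega)$.

For part (b), we choose among three estimators according to which term attains the minimum in $\Psi(k)$. The first term is covered by (a), and the third by $\hS=\bm0$. For the second, take a $1/4$-net $\mathcal N$ of the unit sphere with $|\mathcal N|\le9^p$. Every symmetric $\bm A$ satisfies $\|\bm A\|\le2\max_{\bv\in\mathcal N}|\bv^T\bm A\bv|$ \citep[Section 4.4]{Ver}. Apply Lemma~\ref{lem:clip} to $\xi=\ip{\bv}{\x}^2$ with $\omega=8p/n$. With probability at least $1-2(9e^{-8})^p\ge1-p^{-5}$, this gives numbers $\hat m_{\bv}$ with $|\hat m_{\bv}-\bv^T\bS\bv|\le6\rho(8p/n)$ for all $\bv\in\mathcal N$. Any symmetric matrix that satisfies the same inequalities is within $24\rho(8p/n)$ of $\bS$. \qed

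\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

We build a family of Gaussian mixtures indexed by a sparse random graph and a vector $\bm\gamma$ of bits, one for each row. We then show that no single bit can be inferred from the data, and that an accurate estimator would reveal most of the bits.

Put $N=\lfloor p/2\rfloor$, $d=\lfloor(s-1)/2\rfloor$ and $\mu=d/N$. We take $s_0$ large, so that $d\ge s/4$, $N\ge p/3$ and $p\ge s_0^2$. In this section $o(1)$ denotes a quantity that tends to zero as $s_0\to\infty$ with $\zeta$ fixed, uniformly in all other parameters.

\subsection{Step 1: The graph}

Let $\bm D$ be an $N\times N$ matrix with i.i.d.\ Bernoulli$(\mu)$ entries, and let $\bm J=\one\one^T$. To \emph{prune} a matrix means to set to zero, simultaneously, every row and every column whose sum exceeds $2d$. Let $\bm D'$ be the pruned version of $\bm D$.

By Chernoff's bound, a given row or column sum is at least $2d$ with probability at most $e^{-d/3}$. By Markov's inequality, at most $10N/d$ rows and columns are pruned, except with probability $de^{-d/3}/5$. Apply Lemma~\ref{lem:LLV} to the bipartite graph of $\bm D$, with $m=2N$, $d_0=2d$ and $d'\le2d$. It gives an absolute constant $C_1\ge1$ such that the event
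\[
\mathcal O=\big\{\|\bm D'-\mu\bm J\|\le C_1\sqrt d\big\}
\]
has probability $1-o(1)$.

Let $\bm D_{-i}$ be $\bm D$ without its $i$th row. Call row $i$ \emph{regular} if its sum is at most $2d$, and it has no $1$ in a column whose sum in $\bm D_{-i}$ is at least $2d$. The probability that row $i$ is not regular is at most $(d+1)e^{-d/3}=o(1)$. We shall use the following fact, which is immediate from the definition.
\begin{equation}\label{eq:regular}
\parbox{0.85\textwidth}{If row $i$ is regular, then it is the same in $\bm D'$ as in $\bm D$, and the other rows of $\bm D'$ form the pruned version of $\bm D_{-i}$.}
\end{equation}

\subsection{Step 2: The distributions and the adversary}

Fix $\kappa_0=\min\{1/50,\ 1/(2C_1),\ \sqrt{\zeta/128}\}$, and put $\omega_1=s\lambda$ and $\omega_2=p/n$. For $j=1,2$ we choose $0<\pi_j\le1/3$ and $0<\kappa_j\le\kappa_0$ so that
\begin{equation}\label{eq:strength}
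\pi_j^\nu\kappa_j\ge\kappa_0\min\{1,\rho(\omega_j)\}/100,
\end{equation}
and so that $j$ is of one of the following two types:
\[
\text{\emph{visible}: }\ \pi_j\kappa_j^2\le\kappa_0^2\omega_j;
\qquad\qquad
\text{\emph{erased}: }\ \pi_j=\eps/4\ \text{ and }\ \eps n\ge30 .
\]
To see that this is possible, write $\bar\omega=\min\{1,\omega_j\}$, so that $\min\{1,\rho(\omega_j)\}\le\sqrt{\bar\omega}+\bar\omega^\nu+\eps^\nu$. The choices $(\pi_j,\kappa_j)=(1/3,\kappa_0\sqrt{\bar\omega})$ and $(\bar\omega/3,\kappa_0)$ are visible. They give $\pi_j^\nu\kappa_j/\kappa_0$ at least $\sqrt{\bar\omega}/3$ and $\bar\omega^\nu/3$, respectively. If $\eps n\ge30$, the choice $(\eps/4,\kappa_0)$ is erased and gives at least $\eps^\nu/4$. If $\eps n<30$, then $\eps^\nu\le30\bar\omega^\nu$. In either case the best available choice satisfies Eq.~\eqref{eq:strength}.

Let $\pi_0=1-\pi_1-\pi_2\ge1/3$. For a constant $c_\alpha\le1/2$ to be fixed below, put
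\[
a_0^2=c_\alpha,\qquad a_j^2=c_\alpha\pi_j^{\nu-1}\quad(j=1,2),\qquad \delta=c_\alpha\kappa_0\Psi(s)/200 .
\]
By Eq.~\eqref{eq:strength} and $\sqrt d\ge\sqrt s/2$, both $\pi_1a_1^2\kappa_1\sqrt d$ and $\pi_2a_2^2\kappa_2$ are at least $\delta$. We decrease $\kappa_1$ and $\kappa_2$, which preserves the types, until
\begin{equation}\label{eq:balance}
\pi_1a_1^2\kappa_1\sqrt d=\pi_2a_2^2\kappa_2=\delta .
\end{equation}

For $\bm\gamma\in\{0,1\}^N$, with $\bm\Gamma=\diag(\bm\gamma)$, and for $\bm D\in\mathcal O$, define
\begin{equation}\label{eq:B}
\bm B_0=\bm0,\qquad
\bm B_1=\frac{\kappa_1}{\sqrt d}\,\bm\Gamma(\bm D'-\mu\bm J),\qquad
\bm B_2=\frac{\kappa_2}{N}\,\bm\Gamma\bm J .
\end{equation}
All three matrices have norm at most $1/2$. Let
\[
P_{\bm\gamma,\bm D}=\sum_{j=0}^2\pi_j\,N\big(\bm0,\,a_j^2\bm K(\bm B_j)\big).
\]
If $p$ is odd, we append to each $\bm K(\bm B_j)$ a diagonal entry $1$, which plays no further role.

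For $\alpha<\infty$ we have $\pi_ja_j^\alpha\le c_\alpha^{\alpha/2}$. So for a unit vector $\bv$ and a standard normal $g$,
\[
\E|\ip{\bv}{\x}|^\alpha\le3(3c_\alpha/2)^{\alpha/2}\,\E|g|^\alpha,
\]
and we fix $c_\alpha$ so that the right side is at most one. For $\alpha=\infty$ we take $c_\alpha=1/2$, and then each component has covariance at most $\bI$. In both cases $P_{\bm\gamma,\bm D}\in\cP_\alpha$.

The diagonal blocks of the covariance $\bS$ are $\sum_j\pi_ja_j^2$ times the identity. By Eq.~\eqref{eq:balance} the two multiples of $\bm\Gamma\bm J$ cancel, and the upper right block is
\begin{equation}\label{eq:block}
\bS_{12}=\frac\delta d\,\bm\Gamma(\bm D'-\mu\bm J)+\frac\delta N\,\bm\Gamma\bm J=\frac\delta d\,\bm\Gamma\bm D' .
\end{equation}
Hence each row of $\bS$ has at most $2d+1\le s$ nonzero entries, and $P_{\bm\gamma,\bm D}\in\cP_\alpha(s)$. The off-diagonal entries are at most $\delta/d\le\Psi(s)/s$. The off-diagonal part has norm at most $2\delta$, while the diagonal is at least $c_\alpha/3$, so the condition number is at most $2$.

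The adversary draws the component label of each sample from its conditional law given the sample. It replaces every sample from an erased component $j$ by a fresh $N(\bm0,a_j^2\bI)$ vector, unless there are more than $\eps n$ such samples, in which case it does nothing. If some component is erased, the exception has probability at most $e^{-\eps n/6}<1/100$.

Outside this exception, the data agree with those of the following \emph{ideal experiment}. Let $\bar\kappa_j=\kappa_j$ if $j$ is visible, and $\bar\kappa_j=0$ if it is erased. One observes $n$ i.i.d.\ samples from the mixture defined with $\bar\kappa_j$ in place of $\kappa_j$ in Eq.~\eqref{eq:B}. We also reveal the labels, which can only help an estimator. For $\bm D\notin\mathcal O$ we define the ideal experiment by taking $\bm B_1=\bm0$. From now on, $\bm\gamma$ is uniformly distributed and independent of $\bm D$.

\subsection{Step 3: A single bit is hidden}

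\begin{lem}\label{lem:bit}
For $s_0$ large enough, every $i$ and every function $\hat\gamma_i$ of the data in the ideal experiment satisfy $\Pr(\hat\gamma_i\ne\gamma_i)\ge0.45$.
\end{lem}

\begin{proof}
Condition on $\bm D_{-i}$ and on the bits other than $\gamma_i$. Let $\y$ be the $i$th row of $\bm D$. Let $M_0$ and $M_1$ be the conditional laws of the data given $\gamma_i=0$ and $\gamma_i=1$, both averaged over $\y$. It suffices to prove $\E\,{\rm TV}(M_0,M_1)\le0.1$.

\emph{A set of good rows.} Let $\bm D^-$ be the pruned version of $\bm D_{-i}$. If $\|\bm D^--\mu\bm J\|>C_1\sqrt d$, put $\mathcal G=\emptyset$. By \eqref{eq:regular}, this cannot happen when row $i$ is regular and $\mathcal O$ holds. Otherwise, let $\bm B_1^-$ and $\bm B_2^-$ be the $(N-1)\times N$ matrices given by Eq.~\eqref{eq:B} with $\bar\kappa_j$, $\bm D^-$ and the remaining bits. They have norm at most $1/2$, so the matrices $\bm\Omega_j=(\bI-(\bm B_j^-)^T\bm B_j^-)^{-1}$ have norm at most $4/3$. They do not depend on $\y$. Let $\mathcal G$ be the set of $\y$ for which row $i$ is regular, $\mathcal O$ holds, and
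\begin{equation}\label{eq:sup}
\|\bm\Omega_1(\y-\mu\one)\|_\infty\le8 .
\end{equation}

To see that Eq.~\eqref{eq:sup} is typical, apply Lemma~\ref{lem:mgf} with $\bm w$ equal to $\pm\frac14\log p$ times a row of $\bm\Omega_1$. Then $\|\bm w\|_\infty\le\|\bm w\|\le\frac13\log p$. As $\mu\le2p^{-1/2}$, the bound in the lemma is $o(1)$. By Markov's inequality, a given coordinate violates Eq.~\eqref{eq:sup} with probability at most $4p^{-2}$. A union bound and Step 1 now give $\Pr(\y\notin\mathcal G)=o(1)$ unconditionally.

\emph{The second moment.} Let $\y\in\mathcal G$. By \eqref{eq:regular}, the rows of $\bm B_j$ other than the $i$th form the matrix $\bm B_j^-$. If $\gamma_i=0$, the $i$th rows vanish, so the data have a law $Q_0$ that does not depend on $\y$. If $\gamma_i=1$, the $i$th rows are
\[
\bm b_1(\y)=\bar\kappa_1(\y-\mu\one)/\sqrt d,\qquad \bm b_2=\bar\kappa_2\one/N,
\]
and both have norm at most $1/2$. Let $L_{\y}$ be the likelihood ratio of the data in this case with respect to $Q_0$. With $\y'$ an independent copy of $\y$, the Cauchy--Schwarz inequality gives
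\begin{equation}\label{eq:tv}
{\rm TV}(M_0,M_1)\le\Pr(\y\notin\mathcal G)
+\frac12\Big(\E_{\y,\y'}\big[(\E_{Q_0}L_{\y}L_{\y'}-1)\,1_{\{\y,\y'\in\mathcal G\}}\big]\Big)^{1/2}.
\end{equation}

Put $h_1=\bm b_1(\y)^T\bm\Omega_1\bm b_1(\y')$ and $h_2=\bm b_2^T\bm\Omega_2\bm b_2$. The labels are observed, so Lemma~\ref{lem:gauss} yields, for $\y,\y'\in\mathcal G$,
\[
\E_{Q_0}L_{\y}L_{\y'}=\Big(\pi_0+\frac{\pi_1}{1-h_1}+\frac{\pi_2}{1-h_2}\Big)^n
\le\exp\big(2n\pi_1(h_1)_++2n\pi_2h_2\big).
\]
Whatever the type of $j$, we have $\pi_j\bar\kappa_j^2\le\kappa_0^2\omega_j$. Therefore
\[
2n\pi_2h_2\le\tfrac83\,n\pi_2\bar\kappa_2^2/N\le8\kappa_0^2\le0.0032 .
\]
Next, $2n\pi_1h_1=Y$, where
\[
Y=\ell\,\ip{\bm w}{\y-\mu\one},\qquad \bm w=\bm\Omega_1(\y'-\mu\one),\qquad
\ell=\frac{2n\pi_1\bar\kappa_1^2}{d}\le8\kappa_0^2\log p\le\frac{\zeta}{16}\log p .
\]
The integrand in Eq.~\eqref{eq:tv} is thus at most $(e^{0.0032}e^{Y_+}-1)1_{\{\y'\in\mathcal G\}}$. This bound is nonnegative and is defined for every $\y$, which allows us to drop the restriction $\y\in\mathcal G$.

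Fix $\y'\in\mathcal G$. Then $\|\bm w\|_\infty\le8$ by Eq.~\eqref{eq:sup}. Since $\y'$ has at most $2d$ ones, $\|\bm w\|^2\le\frac{16}9(2d+d^2/N)\le6d$. Lemma~\ref{lem:mgf} and $d^2\le p^{1-2\zeta}$ give
\[
\log\E_{\y}e^{2Y}\le12\mu\ell^2d\,e^{16\ell}\le Cp^{-\zeta}\log^2p=o(1).
\]
By Jensen's inequality $\E_{\y}e^Y\ge1$, and hence
\[
\E_{\y}e^{Y_+}-1\le\E_{\y}|e^Y-1|\le(\E_{\y}e^{2Y}-1)^{1/2}=o(1).
\]
Inserting these estimates in Eq.~\eqref{eq:tv} and averaging over the conditioning, we obtain
$\E\,{\rm TV}(M_0,M_1)\le\frac12(e^{0.0032}-1)^{1/2}+o(1)\le0.1$.
\end{proof}

\subsection{Step 4: From bits to the spectral norm}

Given an estimator $\hS$, let $\hat\gamma_i=1$ if $(\hS_{12}\one)_i>\delta/4$, and $\hat\gamma_i=0$ otherwise. In the ideal experiment, the expected number of wrong bits is at least $0.45N$ by Lemma~\ref{lem:bit}. So at least $0.2N$ bits are wrong with probability at least $0.25/0.8>0.31$.

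Let $d_i'$ be the $i$th row sum of $\bm D'$. By \eqref{eq:regular} and Chernoff's bound, $\Pr(d_i'<d/2)=o(1)$. Hence with probability at least $0.29$, the event $\mathcal O$ holds and at least $0.1N$ indices have both $\hat\gamma_i\ne\gamma_i$ and $d_i'\ge d/2$. By Eq.~\eqref{eq:block}, $(\bS_{12}\one)_i=\delta\gamma_id_i'/d$, which for such an index is either $0$ or at least $\delta/2$. So $|((\hS_{12}-\bS_{12})\one)_i|\ge\delta/4$ for each of them, and
\[
\|\hS-\bS\|\ge\frac{\|(\hS_{12}-\bS_{12})\one\|}{\sqrt N}\ge\frac{\sqrt{0.1}}4\,\delta>\frac\delta{13}.
\]
Passing from the ideal experiment to the actual one costs probability at most $1/100$. Thus there is a pair $(\bm\gamma,\bm D)$ with $\bm D\in\mathcal O$ for which the error exceeds $\delta/13$ with probability greater than $1/4$. Since $\delta$ is a constant multiple of $\Psi(s)$, the theorem follows. \qed

\section{Proof of Theorem~\ref{thm:huber}}\label{sec:huber}

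\subsection{The lower bound}

Taking $Q=P$ shows that Huber's model contains the clean one, so $R_{\rm Hub}(s)\ge c\Psi_0(s)$ by Theorem~\ref{thm:lower}. For the other term, let $\eps>0$. Let $P_0$ be the point mass at $\bm0$, and let $P_1=(1-\eps)P_0+\eps N(\bm0,a^2\bI)$ with $a^2=c_\alpha\eps^{-2/\alpha}$. Both laws lie in $\cP_\alpha(s)$, and data with law $P_1$ can arise from either of them. Their covariances differ by $c_\alpha\eps^\nu\bI$, so $R_{\rm Hub}(s)\ge c_\alpha\eps^\nu/2$.

\subsection{The upper bound}

In Huber's model some subset of the data is a clean sample from $P$, including its rare component. We search for such a subset among few candidates, and use the rest of the data to choose between them.

The model at a given level is contained in the model at any larger level, and $n^{-\nu}\le C\Psi_0(s)$. So we may assume $\eps\ge1/n$. We may also assume $\eps\le1/100$, since otherwise $\hS=\bm0$ suffices.

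Let $b=\lfloor1/(100\eps)\rfloor$ and $m=\lfloor n/(2b)\rfloor$, so that $m\le100\eps n$ and $0.49n\le mb\le n/2$. Divide the first $mb$ samples into $m$ blocks of size $b$. For each nonempty set $A$ of blocks, let $\hS_A$ be the estimator of Theorem~\ref{thm:upper}(b), with $k=s$ and contamination level zero, computed from the blocks in $A$.

Let $A_*$ be the set of blocks that contain no draw from $Q$. Each block fails to be in $A_*$ with probability at most $1/100$, so $|A_*|\ge m/2$ with probability at least $0.98$. Given which samples were drawn from $Q$, the blocks in $A_*$ then form an i.i.d.\ sample from $P$ of size at least $n/5$. With conditional probability at least $31/32$,
\begin{equation}\label{eq:oracle}
\|\hS_{A_*}-\bS\|\le C\Psi_0(s).
\end{equation}

For each pair $A,A'$ choose a unit vector $\bv$ with $|\bv^T(\hS_A-\hS_{A'})\bv|=\|\hS_A-\hS_{A'}\|$. The set $\mathcal V$ of these vectors has at most $4^m$ elements, and is independent of the remaining $n'\ge n/2$ samples. With probability at least $0.99$, these remaining samples differ from an i.i.d.\ sample from $P$ in at most $100\eps n'$ places. Apply Lemma~\ref{lem:clip} to $\ip{\bv}{\x}^2$, with contamination level $100\eps$ and $\omega=(2m+10)/n'\le C\eps$. Except on a further event of probability $10^{-4}$, we obtain numbers $\hat m_{\bv}$ with
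\[
\max_{\bv\in\mathcal V}|\hat m_{\bv}-\bv^T\bS\bv|\le C(\sqrt\eps+\eps^\nu)\le2C\eps^\nu=:r .
\]
The last inequality uses $\nu\le1/2$.

Let $\hat A$ minimize $\max_{\bv\in\mathcal V}|\bv^T\hS_A\bv-\hat m_{\bv}|$. At $A_*$ this criterion is at most $\|\hS_{A_*}-\bS\|+r$. Evaluating at the vector chosen for the pair $\hat A,A_*$ gives
\[
\|\hS_{\hat A}-\hS_{A_*}\|\le2\|\hS_{A_*}-\bS\|+2r .
\]
Together with Eq.~\eqref{eq:oracle} this proves the bound. The failure probabilities sum to less than $1/10$. \qed

\section{Proof of Theorem~\ref{thm:eff}}\label{sec:eff}

By Lemma~\ref{lem:rows} and Eq.~\eqref{eq:C2}, it suffices to show that with probability at least $1-p^{-5}$,
\begin{equation}\label{eq:goal}
\|\tilde{\bm\sigma}_{i,k}-\bm\sigma_i\|_{(k)}\le r_k\quad\text{for all $i$ and $k$}.
\end{equation}
Indeed, replacing $\bar\eps$ by $\eps$ in $r_k$ changes it by at most $16k\sqrt\lambda$. Fix $i$ and $k$. Let $\y=[x_i]_a[\x]_T$, and let $\y_t$ be the same function of the clean sample $\x_t$. Note that $a\le T$, because $k\bar\eps\ge\lambda$.

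\subsection{Step 1: The effect of clipping}

For unit vectors $\bv$ and $\bv'$ we have $\E\ip{\bv}{\x}^2\ip{\bv'}{\x}^2\le1$, and for $b>0$ we have $\Pr(|x_j|>b)\le b^{-4}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:tail}
\E\big[|\ip{\bv}{\x}\ip{\bv'}{\x}|\,1_{\{|x_j|>b\}}\big]\le b^{-2}.
\end{equation}
Let $\bu\in\mathcal U_k$. By Eq.~\eqref{eq:tail}, clipping $x_i$ changes $\E x_i\ip{\bu}{\x}$ by at most $\sqrt k\,a^{-2}$. Clipping $\x$ then changes each coordinate of the mean by at most $T^{-2}=\sqrt\lambda$. Thus
\begin{equation}\label{eq:bias}
\|\E\y-\bm\sigma_i\|_{(k)}\le\sqrt k\,a^{-2}+k\sqrt\lambda .
\end{equation}
Similarly, the matrix $\bm M=\E\big([x_i]_a^2\,\x\x^T\big)$ satisfies $\bm M\preceq\bI$, and by Eq.~\eqref{eq:tail},
\begin{equation}\label{eq:bias2}
\|\E\y\y^T-\bm M\|_{\max}\le2a^2\sqrt\lambda .
\end{equation}

\subsection{Step 2: The clean sample}

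Each $y_j$ is bounded by $aT\le\lambda^{-1/2}$ and has second moment at most $1$. Each $y_jy_l$ is bounded by $a^2\lambda^{-1/2}$ and has second moment at most $a^4$. Apply Eq.~\eqref{eq:bern} with $\omega=12\lambda$, and take a union bound over $i$, $k$, $j$ and $l$. With probability at least $1-4p^{-8}\ge1-p^{-5}$,
\begin{equation}\label{eq:conc}
\Big\|\frac1n\sum_t\y_t-\E\y\Big\|_\infty\le21\sqrt\lambda,\qquad
\Big\|\frac1n\sum_t\y_t\y_t^T-\E\y\y^T\Big\|_{\max}\le21a^2\sqrt\lambda
\end{equation}
for all $i$ and $k$. On this event, Eq.~\eqref{eq:bias2} gives $\frac1n\sum_t\y_t\y_t^T\preceq\bI+\bm E_0$ with $\|\bm E_0\|_{\max}\le\eta$. In particular, Eq.~\eqref{eq:sdp} is solved by giving weight one to the uncorrupted samples and weight zero to the others.

\subsection{Step 3: The corrupted sample}

Let $(w_t)$ be any solution of Eq.~\eqref{eq:sdp}, and let $\bu\in\mathcal U_k$. Since $\|\bu\|^2=\|\bu\|_1=k$, both $\frac1n\sum_tw_t\ip{\bu}{\tilde\y_t}^2$ and $\frac1n\sum_t\ip{\bu}{\y_t}^2$ are at most $k+\eta k^2$. Let $\mathcal B$ be the set of corrupted indices. Put $c_t=1$ for $t\in\mathcal B$ and $c_t=1-w_t$ otherwise. Then $\sum_tc_t\le2\eps n$, and
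\[
\tilde{\bm\sigma}_{i,k}-\frac1n\sum_t\y_t=\frac1n\sum_{t\in\mathcal B}w_t\tilde\y_t-\frac1n\sum_tc_t\y_t .
\]
Applying the Cauchy--Schwarz inequality to each sum gives
\[
\Big\|\tilde{\bm\sigma}_{i,k}-\frac1n\sum_t\y_t\Big\|_{(k)}\le(\sqrt\eps+\sqrt{2\eps})\sqrt{k+\eta k^2}
\le3\sqrt{k\eps}+15k\sqrt{\bar\eps}\,a\lambda^{1/4}.
\]
By the choice of $a$, both $k\sqrt{\bar\eps}\,a\lambda^{1/4}$ and $\sqrt k\,a^{-2}$ equal $k^{5/6}\bar\eps^{1/3}\lambda^{1/6}$. Adding the bounds in Eqs.~\eqref{eq:bias} and~\eqref{eq:conc} proves Eq.~\eqref{eq:goal}. \qed

\section{Summary and Discussion}\label{sec:disc}

We determined the minimax rate for sparse covariance estimation under moment conditions and adversarial outliers. When $p\ge n$, the outliers cost a factor $\sqrt s$ more than they do in the population. The factor disappears if the inliers are elliptical or, for $\alpha\le4$, if outliers can only be added. Elliptical symmetry therefore changes what is statistically possible, and is more than a convenience for the analysis.

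The computational picture is not complete. For $\alpha=4$ we do not know whether the loss of up to $s^{1/6}$ in the window of Remark~\ref{rek:window} can be avoided in polynomial time. For other values of $\alpha$, the estimator with which we attain the minimax rate takes exponential time. So do the estimators of Theorem~\ref{thm:huber} and Proposition~\ref{prop:ell}. An efficient version of Theorem~\ref{thm:huber} would estimate an arbitrary $s\times s$ block with error independent of $s$ under a fourth moment bound alone, and we know of no algorithm that does this.

Some statistical questions also remain. Our lower bound does not cover $s=p^{1/2-o(1)}$, where the factor $\log p$ presumably has to be modified. We have not determined the rate in Huber's model for $\alpha>4$, nor the exact logarithmic factors for sub-Gaussian laws. Finally, our estimators use $\eps$ and the moment bound, and it would be useful to choose these from the data.

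\appendix
\section{Supplementary Details}

\subsection{Proof of Lemma~\ref{lem:clip}}

Write $\beta=\alpha/2$, so that $\nu=1-1/\beta$ and $(\omega+\eps)T=T^{1-\beta}=(\omega+\eps)^\nu$. Clipping changes the mean by at most $T^{1-\beta}$. The corruption changes the average by at most $2\eps T$. The second moment of $[\xi_1]_T$ is at most $1$ if $\beta\ge2$, and at most $T^{2-\beta}$ if $\beta<2$. In the latter case $\omega T^{2-\beta}\le(\omega+\eps)^{2\nu}$. So Eq.~\eqref{eq:bern} bounds the sampling error by $\sqrt2\,\rho(\omega)+\frac43(\omega+\eps)^\nu$. The three bounds add up to at most $6\rho(\omega)$. \qed

\subsection{Proof of Lemma~\ref{lem:rows}}

Fix $i$ and $k$. Let $\bm h=\hat{\bm\sigma}_i-\bm\sigma_i$, and let $S$ index $k$ entries of $\bm\sigma_i$ of largest absolute value. Since $\|\hat{\bm\sigma}_i\|_1\le\|\bm\sigma_i\|_1$, the triangle inequality gives $\|\bm h_{S^c}\|_1\le\|\bm h_S\|_1+2\tau_k(\bS)$. Hence $\|\bm h\|_1\le4r_k+2\tau_k(\bS)$. As $\bS$ is symmetric, passing to the closest symmetric matrix at most doubles the distance to $\bS$ in $\|\cdot\|_\infty$. For symmetric matrices this norm dominates the spectral norm. \qed

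\subsection{Proof of Lemma~\ref{lem:gauss}}

Under $N(\bm0,\bm K(\bm B_{\bm b}))$, the coordinate of the extra row has variance one. The other coordinates have covariance $\bm K(\bm B)$, and their covariance with that coordinate is $(\bm0,\bm b)$. After whitening the other coordinates, the covariance matrix becomes $\bI+\bm A$, where
\[
\bm A=\begin{pmatrix}0&\bm\beta^T\\ \bm\beta&\bm0\end{pmatrix},\qquad
\bm\beta=\bm K(\bm B)^{-1/2}\begin{pmatrix}\bm0\\ \bm b\end{pmatrix}.
\]
Define $\bm A'$ and $\bm\beta'$ in the same way from $\bm b'$. The lower right block of $\bm K(\bm B)^{-1}$ is $\bm\Omega$, so $\ip{\bm\beta}{\bm\beta'}=\bm b^T\bm\Omega\bm b'$. Since $\|\bm\Omega\|\le4/3$, both $\|\bm\beta\|^2$ and $\|\bm\beta'\|^2$ are at most $1/3$. In particular, $\bm G=(\bI+\bm A)^{-1}+(\bI+\bm A')^{-1}-\bI$ is positive definite. A Gaussian integral gives
\[
\E L_{\bm b}L_{\bm b'}=\det\big((\bI+\bm A)\bm G(\bI+\bm A')\big)^{-1/2}=\det(\bI-\bm A\bm A')^{-1/2}.
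\]
The matrix $\bm A\bm A'$ is block diagonal with blocks $\ip{\bm\beta}{\bm\beta'}$ and $\bm\beta\bm\beta'^T$. So the determinant equals $(1-\ip{\bm\beta}{\bm\beta'})^2$. \qed

\subsection{Proof of Lemma~\ref{lem:mgf}}

For one coordinate,
$\E e^{w(y-\mu)}=e^{-\mu w}(1+\mu(e^w-1))\le\exp(\mu(e^w-1-w))$,
and $e^w-1-w\le w^2e^{|w|}/2$. Multiply over the coordinates. \qed

\subsection{Proof of Corollary~\ref{cor:q}}

The function $\Psi$ is nondecreasing, and $\Psi(bk)\le b^{3/2}\Psi(k)$ for $b\ge1$. For the upper bound take $k=k_*+1$. The $\ell_q$ constraint implies $\tau_k(\bS)\le s^{1/q}k^{1-1/q}$, and this is less than $\Psi(k)$ by the maximality of $k_*$. Theorem~\ref{thm:upper}(b) therefore gives error at most $C\Psi(k_*)$.

For the lower bound take $k=\lfloor4^{-1/(1-q)}k_*\rfloor$. The covariance matrices in Theorem~\ref{thm:lower}, at sparsity $k$, satisfy
\[
\sum_j|\sigma_{ij}|^q\le1+k(\Psi(k)/k)^q\le1+\tfrac14k_*^{1-q}\Psi(k_*)^q\le1+s/4\le s .
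\]
So they belong to the class, and the risk is at least $c\Psi(k)\ge c'\Psi(k_*)$. \qed

\subsection{Proof of Proposition~\ref{prop:ell}}

In this proof constants may depend on $K$. We may assume that $r_0=s\sqrt\lambda+\eps\log(1/\eps)$ is smaller than a suitable constant, since otherwise $\hat{\bm S}=\bm0$ suffices.

Rescale every nonzero observation to have norm $\sqrt p$. The clean rescaled samples can be written as $\sqrt p\,\bm g_t/\|\bm g_t\|$ with $\bm g_t$ i.i.d.\ $N(\bm0,\bm S)$. By the Hanson--Wright inequality \citep[Theorem 6.2.1]{Ver} and $p\ge n$, with probability at least $0.99$,
\begin{equation}\label{eq:norms}
\max_t\big|p/\|\bm g_t\|^2-1\big|\le C\sqrt\lambda .
\end{equation}

For each set of $s^2$ positions in a $p\times p$ matrix, take a $1/2$-net of the matrices supported there that have unit Frobenius norm. Let $\mathcal A$ be the union of these nets, so that $|\mathcal A|\le(5p^2)^{s^2}$. For $\bm A\in\mathcal A$ we have $|\ip{\bm A}{\bm S}|\le sK$. By the Hanson--Wright inequality again, the centered variables $\xi_t=\bm g_t^T\bm A\bm g_t-\ip{\bm A}{\bm S}$ have sub-exponential norm at most $C$.

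Choose $T=C\log(1/\eps)$ so that $\E(|\xi_t|-T/2)_+\le C\eps$. Let $r=C'r_0$, with $C'$ a large constant. Since $r_0$ is small, $r\le T/2$. Consequently
\[
\E[\xi_t+r]_T\ge r-C\eps,\qquad \E[\xi_t-r]_T\le-r+C\eps .
\]
Apply Bernstein's inequality for sub-exponential variables \citep[Theorem 2.8.1]{Ver} and a union bound over $\mathcal A$. With probability at least $0.99$, the sample averages of $[\xi_t\pm r]_T$ and of $|\xi_t|$ are all within $Cs\sqrt\lambda$ of their means.

Now let $\z_t$ denote the rescaled observations, and consider the continuous nonincreasing function
\[
F_{\bm A}(m)=\frac1n\sum_t\big[\z_t^T\bm A\z_t-m\big]_T .
\]
The corruption changes $F_{\bm A}$ by at most $2\eps T$. By Eq.~\eqref{eq:norms}, replacing the clean rescaled samples by $\bm g_t$ changes it by at most $C\sqrt\lambda\cdot\frac1n\sum_t|\bm g_t^T\bm A\bm g_t|\le Cs\sqrt\lambda$. For $C'$ large enough it follows that
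\[
F_{\bm A}(\ip{\bm A}{\bm S}-r)>0>F_{\bm A}(\ip{\bm A}{\bm S}+r).
\]
Hence any zero $\hat m_{\bm A}$ of $F_{\bm A}$ is within $r$ of $\ip{\bm A}{\bm S}$.

Let $\hat{\bm S}$ be any symmetric matrix with at most $s$ nonzero entries per row such that $|\ip{\bm A}{\hat{\bm S}}-\hat m_{\bm A}|\le r$ for all $\bm A\in\mathcal A$. On the above events $\bm S$ is such a matrix. By the net property, the $s^2$ largest entries of $\hat{\bm S}-\bm S$ have Frobenius norm at most $4r$. Each remaining entry is then at most $4r/s$ in absolute value, and at most $2s$ of them are nonzero in any row or column. Therefore $\|\hat{\bm S}-\bm S\|\le4r+8r$. \qed

\end{document}
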